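\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator\arctanh{arctanh}
\DeclareMathOperator\Var{Var}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Long timescales for hierarchical mean field spins]{A short proof of the long timescale limits for hierarchical mean field spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the long timescale limit theorems of Dai Pra, Formentin and Pelino for Curie--Weiss spins driven by slow diffusions. We show that, after a uniformly small process is subtracted, the magnetizations solve the mean field differential equation exactly, in a slightly perturbed field. For the subcritical two-level hierarchical model, Gronwall's lemma then gives the limit at times of order $N^2$, with conditional propagation of chaos, and the limit at times of order $N$. The convergence at order $N^2$ holds for the whole process, which was left open. For the supercritical mean field model, the limit diffusion with jumps follows from the sign of the vector field.
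\end{abstract}

\maketitle

\section{Motivation}
\label{motivation}
Hierarchical interactions were introduced for equilibrium spin systems in \cite{dyson}. For interacting diffusions they produce a sequence of well separated timescales \cite{dawson_greven}. Dai Pra, Formentin and Pelino \cite{dfp} combined the two settings, by letting hierarchical Ornstein--Uhlenbeck processes act as magnetic fields on a spin-flip dynamics. Their main result for the two-level model, Theorem 4.10 of \cite{dfp}, describes the high temperature regime at times of order $N^2$. There the total magnetization is a function of a Brownian motion, and the populations are asymptotically independent given its current value. Their main result for a single population, Theorem 3.4 of \cite{dfp}, is the convergence at low temperature to a diffusion with jumps. (All numbers refer to the arXiv version.)

The proofs in \cite{dfp} apply the generator to powers of the distance from an invariant manifold, and obtain uniformity in time from the collapsing results of \cite{collet,comets}. The two-level theorem then requires covariance computations and an averaging lemma for implicitly defined functions of empirical measures. The supercritical theorem requires stopped processes and couplings with two auxiliary Markov chains. We know of no other proofs.

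Here we prove both theorems from one observation. The drift of each magnetization $m$ contains the linear term $-2m$. Integrating the martingale part against the corresponding exponential kernel gives a process $\zeta$ which stays small for polynomially long times, at any temperature. The difference $m-\zeta$ solves the mean field equation with no noise term, the field $x$ being replaced by $x+\zeta$. What remains is to study a differential equation with a slow input. In the two-level model this takes a single estimate, valid on all timescales at once. It also gives the limit at order $N$, Theorem 4.5 of \cite{dfp}, and the functional convergence at order $N^2$ that is conjectured there after Theorem 4.10. The law of large numbers at times of order $1$ is not needed, and we do not revisit it.

The tools are classical. Subtracting a stochastic convolution is a standard device for stochastic evolution equations \cite{daprato}, and our exponential martingale bound is of the kind surveyed in \cite{darling}. Pathwise tracking of slowly moving equilibria is developed in \cite{berglund}, and in \cite{carinci} for the Curie--Weiss dynamics in a periodic field. Hysteresis limits of scalar differential equations are studied in \cite{krejci}, and the upper and lower limits used in Section \ref{mean_field} are those of \cite{barles}. The Gaussian decomposition and the fixed point equations of Section \ref{hierarchical} come from \cite{dfp}; we include their short verification.

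Section \ref{model} defines the dynamics and removes the jumps. Section \ref{mean_field} treats the mean field model and Section \ref{hierarchical} the hierarchical one. These two sections can be read independently.

\section{Introducing the model}
\label{model}
As in \cite{dfp}, we work with the order parameters. The magnetization $m$ of a population of $N$ spins takes values in $\{-1,-1+\frac2N,\dots,1\}$. We say that it is \textit{driven} by a process $f$ with values in $[-1,1]$ if
\begin{equation}
\label{eqn:rates}
m\mapsto m\pm\frac2N\qquad\text{with rate}\qquad N\,\frac{1\mp m(t)}{2}\,\big(1\pm f(t)\big).
\end{equation}
Fix $\sigma>0$. We consider two cases.
\begin{itemize}
\item \textit{Mean field case.} There is one magnetization $m^N$, and
\begin{equation}
\label{eqn:mf}
f=\tanh\big(\beta(x^N+m^N)\big),\qquad dx^N=\frac{\sigma}{\sqrt N}\,dW^N .
\end{equation}
\item \textit{Two-level hierarchical case.} There are $N$ magnetizations $m=(m_1,\dots,m_N)$ and $N$ fields $x=(x_1,\dots,x_N)$. Write $\av z$ for the average of the coordinates of $z\in\RR^N$, and set $M:=\av m$, $X:=\av x$. Then $m_j$ is driven by $F_j(x+m)$, where
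\begin{equation}
\label{eqn:hier}
F_j(z):=\tanh\big(\beta_1z_j+\beta_2\av z\big),\qquad
dx_j=-\frac{\alpha}{N}(x_j-X)\,dt+\frac{\sigma}{\sqrt N}\,dW_j .
\end{equation}
Here $\beta_1,\beta_2,\alpha>0$, and we omit $N$ from the notation. Our $\alpha$ is the $\alpha_2$ of \cite{dfp}; the parameter $\alpha_1$ does not affect the order parameters.
\end{itemize}
The $W$'s are independent Brownian motions, independent of the initial data. The diffusions are autonomous. Given their entire paths, the magnetizations form a time-inhomogeneous Markov chain with rates \eqref{eqn:rates}. Changes of timescale will always be written explicitly.

\begin{lem}[Removing the jumps]
\label{noise}
Let $m$ be any one of these magnetizations, driven by $f$. Define $v$ and $\zeta$ by
$$
\dot v=2(f-v),\qquad v(0)=m(0),\qquad \zeta:=m-v .
$$
Then $|v|\le1$, and for every integer $n\geq1$ and every $\delta\in(0,1]$, conditionally on the diffusions,
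$$
\PP\Big(\sup_{t\in[n-1,n]}|\zeta(t)|>\delta\Big)\le 2\exp\Big(-\frac{N\delta^2}{8e^4}\Big).
$$
\end{lem}
\begin{proof}
The value $v(t)$ is a weighted average of $m(0)$ and of values of $f$, so $|v|\le1$. By \eqref{eqn:rates}, $m$ jumps at total rate at most $2N$, and $dm=2(f-m)\,dt+dZ$ for a martingale $Z$. Thus $d\zeta=-2\zeta\,dt+dZ$, that is,
$$
\zeta(t)=e^{2(n-t)}Y(t),\qquad Y(t):=\int_0^te^{-2(n-s)}\,dZ(s),\qquad t\le n .
$$
The martingale $Y$ is a compensated sum of jumps of size $\pm\frac2Ne^{-2(n-s)}$. Let $|\theta|\le N/2$. Since $e^z-1-z\le z^2$ for $|z|\le1$, the process $e^{\theta Y(t)-A(t)}$ is a supermartingale, where
$$
A(t):=\int_0^t2N\Big(\frac{2\theta}{N}\Big)^2e^{-4(n-s)}\,ds\le\frac{2\theta^2}{N}.
$$
For $0<r\le1$, Doob's inequality with $\theta=\pm Nr/4$ gives $\PP(\sup_{[0,n]}|Y|>r)\le2e^{-Nr^2/8}$. Take $r=\delta/e^2$.
\end{proof}

In both models $f$ is a function of $x+m=(x+\zeta)+v$. The equation for $v$ is therefore the mean field equation in the field $x+\zeta$. It holds at every time if $\dot v$ denotes the right derivative.

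\section{The mean field model}
\label{mean_field}
\subsection{The supercritical case: $\beta>1$}
Set
$$
b(x,m):=\tanh\big(\beta(x+m)\big)-m,\qquad h(m):=\frac1\beta\arctanh(m)-m,
$$
with $h(\pm1):=\pm\infty$. Then $b(x,m)$ has the sign of $x-h(m)$. Let $m_a:=\sqrt{1-1/\beta}$ and $x_a:=-h(m_a)>0$. The odd function $h$ decreases on $[-m_a,m_a]$ and increases on each of the two remaining intervals. The stable branches are the inverse $\varphi_+:[-x_a,\infty)\to[m_a,1)$ of $h$, and $\varphi_-(x):=-\varphi_+(-x)$. Put $m_b:=\varphi_+(x_a)$.

Let $x(t):=x_0+\sigma W(t)$, with $W$ a Brownian motion and $x_0>-x_a$. Let $\tau_0:=0$, and let $\tau_1<\tau_2<\dots$ be the successive hitting times of $-x_a,x_a,-x_a,\dots$ by $x$. By continuity of $x$, $\tau_k\to\infty$. For $t\in[\tau_k,\tau_{k+1})$ define
\begin{equation}
\label{eqn:relay}
m(t):=\begin{cases}\varphi_+(x(t)),& k\text{ even},\\ \varphi_-(x(t)),& k\text{ odd}.\end{cases}
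\end{equation}
This process jumps from $\pm m_a$ to $\mp m_b$. Between jumps, It\^o's formula with $\varphi_\pm'=1/h'$ and $\varphi_\pm''=-h''/(h')^3$ gives
\begin{equation}
\label{eqn:sde}
dm=-\frac{\beta^2\sigma^2m(1-m^2)}{\big(1-\beta(1-m^2)\big)^3}\,dt+\frac{\sigma\beta(1-m^2)}{1-\beta(1-m^2)}\,dW .
\end{equation}
The coefficients are locally Lipschitz for $|m|>m_a$. Hence $m$ is the unique solution of \eqref{eqn:sde} that starts at $\varphi_+(x_0)$ and has these jumps. It is the limit process of \cite[Theorem 3.4]{dfp}.

\begin{thm}[Supercritical limit at order $N$]
\label{thm_mf}
Let $\beta>1$, and suppose that $x^N(0)\to x_0>-x_a$ and $m^N(0)\to m_0>m_a$ in distribution. For $0<t_0<T$, the process $(m^N(Nt))_{t\in[t_0,T]}$ converges weakly to $m$ in the Skorokhod $M_1$ topology, and in finite dimensional distributions. If $m_0=\varphi_+(x_0)$, one can take $t_0=0$. The symmetric statement holds for $x_0<x_a$ and $m_0<-m_a$.
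\end{thm}

\begin{rem}
The topology is not named in \cite{dfp}. It cannot be $J_1$, since the jumps of $m^N$ have size $2/N$ and those of $m$ do not vanish. The condition $m_0=\varphi_+(x_0)$ is necessary for including time $0$, since otherwise $m^N$ moves to $\varphi_+(x_0)$ in a vanishing macroscopic time.
\end{rem}

We use the following criterion \cite[Theorem 12.5.1]{whitt}. Let $f_N,f$ be c\`adl\`ag on a compact interval, with $f$ continuous at the endpoints. Then $f_N\to f$ in $M_1$ provided that the convergence is locally uniform at each continuity point of $f$ and that, at each jump time $\tau$ of $f$,
\begin{equation}
\label{eqn:M1}
\lim_{\theta\downarrow0}\ \limsup_{N\to\infty}\ \sup_{\tau-\theta\le t_1<t_2<t_3\le\tau+\theta}\operatorname{dist}\big(f_N(t_2),[f_N(t_1),f_N(t_3)]\big)=0 ,
\end{equation}
where $[p,q]$ is the segment joining $p$ and $q$.

\subsection{The convergence argument}
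\begin{proof}[Proof of Theorem \ref{thm_mf}]
Realize all the systems so that $x^N(Nt)=x^N(0)+\sigma W(t)$. Take $v,\zeta$ from Lemma \ref{noise}, and set $v_N(t):=v(Nt)$ and $y_N(t):=x^N(Nt)+\zeta(Nt)$. Then
$$
\dot v_N=2N\,b(y_N,v_N).
$$
By the lemma and a union bound, $\sup_{[0,N^2]}|\zeta|\to0$ in probability. We prove convergence in probability, so we may pass to a subsequence along which this supremum and the initial data converge almost surely. Then $y_N\to x$ locally uniformly, and it suffices to prove the convergence of $v_N$.

Almost surely, no $\tau_k$ with $k\ge1$ equals $t_0$ or $T$. Moreover, by the strong Markov property, $|x|>x_a$ at some times arbitrarily soon after each such $\tau_k$. Fix a realization with all these properties. The rest is deterministic, and uses only the following rule and its mirror image.
\begin{itemize}
\item[$(*)$] Let $I$ be a compact time interval and $K\subset[-1,1]$ a compact interval, with $x(t)>h(c)$ for all $(t,c)\in I\times K$. Then, for large $N$, $v_N$ cannot cross any level of $K$ downwards during $I$. If $v_N\ge\min K$ at the start of $I$, then $v_N\geq\max K$ throughout $I$, except for an initial time $O(1/N)$.
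\end{itemize}
Indeed, by compactness there is $\gamma>0$ such that, for large $N$, $\dot v_N(t)\ge\gamma N$ whenever $(t,v_N(t))\in I\times K$.

Write $\underline v(t)$ and $\overline v(t)$ for the lower and upper limits of $v_N(s)$ as $N\to\infty$ and $s\to t$. Locally uniform convergence at a continuity point $t$ of $m$ means that both equal $m(t)$.

\textit{Step 1: the extreme roots.} For $t>0$, both $\underline v(t)$ and $\overline v(t)$ lie between the smallest and the largest root of $h=x(t)$. To see this, apply $(*)$ on a small neighborhood $I$ of $t$, with $K=[-1,c]$ and $c$ below the smallest root. The upper bound is symmetric.

\textit{Step 2: between jumps.} Let $t\in(\tau_k,\tau_{k+1})$, with $k$ even; odd $k$ is symmetric. There is $s\in[\tau_k,t)$ with $\liminf_N v_N(s)>m_a$. For $k=0$, take $s=0$. For $k>0$, take $s$ with $x(s)>x_a$; the root is then unique and exceeds $m_a$, so Step 1 applies.

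On $[s,\tau_{k+1})$ we have $x>-x_a=h(m_a)$. Thus $(*)$ with $K=\{m_a\}$ keeps $v_N\ge m_a$ from time $s$ until after $t$. Now apply $(*)$ near $t$, with $K=[m_a,c]$ and $c<\varphi_+(x(t))$. This gives $\underline v(t)\ge\varphi_+(x(t))$. Since $\varphi_+(x(t))$ is the largest root, Step 1 yields $\underline v(t)=\overline v(t)=m(t)$. If $m_0=\varphi_+(x_0)$, the same equalities hold at $t=0$: use the two levels $m_0\pm\eta$ as barriers, for small $\eta>0$.

\textit{Step 3: at a jump.} Let $\tau=\tau_k$, with $k$ odd; even $k$ is symmetric. The roots of $h=x(\tau)=-x_a$ are $-m_b$ and $m_a$, and $h>-x_a$ between them. Fix a small $\eta>0$. Near $\tau$ and for large $N$, Step 1 confines $v_N$ to $[-m_b-\eta,m_a+\eta]$, and the mirror image of $(*)$ forbids upward crossings of the levels in $[-m_b+\eta,m_a-\eta]$. Hence $v_N(t')\le v_N(t)+2\eta$ for all $t<t'$ near $\tau$. This proves \eqref{eqn:M1}, and so the $M_1$ convergence. Step 2 also gives the convergence of the finite dimensional distributions.
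\end{proof}

\section{The hierarchical model}
\label{hierarchical}
Throughout this section $\beta:=\beta_1+\beta_2<1$. We write $\|\cdot\|$ for the maximum norm on $\RR^N$, so that
\begin{equation}
\label{eqn:lip}
\|F(z)-F(z')\|\le\beta\|z-z'\|.
\end{equation}
Adding a scalar to a vector means adding it to each coordinate. The $x_j(0)$ are i.i.d.\ $\mathcal N(0,\rho_0^2)$, where $\rho_0$ may depend on $N$ but is bounded. The initial magnetizations are arbitrary unless otherwise stated. We set $\rho_\infty^2:=\sigma^2/(2\alpha)$.

\subsection{Limit dynamics: the subcritical case}
Let $g(z)$ be the unique solution of $g=\tanh(z+\beta_1g)$. The function $g$ is odd and Lipschitz with constant $1/(1-\beta_1)$. Let $G$ be a standard Gaussian variable. For $a\in\RR$ and $r\ge0$, define $\Phi=\Phi(a,r)$ and $\varphi$ by
$$
\Phi=\EE\,g\big(\beta_1(a+rG)+\beta_2(a+\Phi)\big),\qquad
\varphi(x,a,r):=g\big(\beta_1x+\beta_2(a+\Phi(a,r))\big).
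$$
The right side of the first equation is Lipschitz in $(a,r)$, and is a contraction in $\Phi$ with constant $\beta_2/(1-\beta_1)<1$. So $\Phi$ and $\varphi$ are well defined and globally Lipschitz. They form the unique solution of
\begin{equation}
\label{eqn:fixed}
\varphi=\tanh\big(\beta_1(x+\varphi)+\beta_2(a+\Phi)\big),\qquad \Phi=\EE\,\varphi(a+rG,a,r).
\end{equation}
Since $g$ is odd, $\Phi(0,r)=0$ and $\varphi(x,0,r)=g(\beta_1x)$. We omit the argument $r$ when $r=\rho_\infty$.

We call the initial data \textit{prepared} if $|m_j(0)-g(\beta_1x_j(0))|\le2/N$ for all $j$. Up to this necessary rounding, \cite{dfp} assumes prepared data, with $\rho_0=\rho_\infty$ at order $N^2$ and with $\rho_0^2=\rho_\infty^2/N$ at order $N$.

\begin{thm}[Subcritical limit at order $N^2$]
\label{thm_N2}
Let $\beta_1+\beta_2<1$, and let $W$ be a Brownian motion.
\begin{itemize}
\item[(i)] For $0<t_0<T$,
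$$
\sup_{t\in[t_0,T]}\big|M(N^2t)-\Phi\big(X(N^2t)\big)\big|\xrightarrow{N\to\infty}0\quad\text{in probability.}
$$
Consequently $(X(N^2t),M(N^2t))_{t\in[t_0,T]}$ converges weakly, as a process and in finite dimensional distributions, to $(\sigma W(t),\Phi(\sigma W(t)))_{t\in[t_0,T]}$.
\item[(ii)] Let $t>0$ and $a\in\RR$, let $\varepsilon_N>0$ be any sequence tending to $0$, and put $A_N:=\{|X(N^2t)-a|\le\varepsilon_N\}$. Then
$$
\mathrm{Law}\big(M(N^2t)\,\big|\,A_N\big)\xrightarrow{N\to\infty}\delta_{\Phi(a)}.
$$
\item[(iii)] (Conditional propagation of chaos) For distinct indices $j_1,\dots,j_k$,
$$
\mathrm{Law}\big(m_{j_1}(N^2t),\dots,m_{j_k}(N^2t)\,\big|\,A_N\big)\xrightarrow{N\to\infty}\mathrm{Law}\big(\varphi(a+\rho_\infty G,a)\big)^{\otimes k}.
$$
\end{itemize}
If $\rho_0=\rho_\infty$ and the data are prepared, then (i) holds with $t_0=0$, and (ii) and (iii) hold also for $t=0$, with the initial value $a=0$ of the limit field.
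\end{thm}

\begin{rem}
This contains Theorem 4.10 of \cite{dfp}. In part (i) of that statement, the Gaussian measure in \eqref{eqn:fixed} is written as a mixture over the value $a$ of the limit field. It has to be read conditionally on that value, as we do here. This gives the process called $M^*$ in the proof in \cite{dfp}, and it is the only limit compatible with (ii).
\end{rem}

\begin{thm}[Subcritical limit at order $N$]
\label{thm_N}
Let $\beta_1+\beta_2<1$ and $\rho_0\to0$, and let the data be prepared. Then, for every $T>0$, any fixed number of the processes $(m_j(Nt))_{t\in[0,T]}$ converge weakly to independent copies of $g(\beta_1\tilde x)$, where $d\tilde x=-\alpha\tilde x\,dt+\sigma\,dW$ and $\tilde x(0)=0$.
\end{thm}

\subsection{One estimate for all timescales}
We first realize the diffusions conveniently, as in \cite[Lemma 4.11]{dfp}. Let $X,\xi_1,\dots,\xi_N$ be independent processes, driven by Brownian motions $B,B_1,\dots,B_N$, with
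$$
dX=\frac\sigma N\,dB,\quad X(0)\sim\mathcal N\Big(0,\frac{\rho_0^2}{N}\Big),\qquad
d\xi_j=-\frac\alpha N\,\xi_j\,dt+\frac{\sigma}{\sqrt N}\,dB_j,\quad\xi_j(0)\sim\mathcal N(0,\rho_0^2).
$$
Set $x:=X+\xi-\av\xi$. Then $\av x=X$, and $x$ solves \eqref{eqn:hier} with $W_j:=B_j-\frac1N\sum_iB_i+B/\sqrt N$. The covariance matrix of these Brownian motions is $(\delta_{ij}-\frac1N)+\frac1N=\delta_{ij}$, and the same computation shows that $x(0)$ has the required law. Note that $\xi_j(t)\sim\mathcal N(0,\rho^2(t))$, where
$$
\rho^2(t):=\rho_\infty^2+(\rho_0^2-\rho_\infty^2)e^{-2\alpha t/N}.
$$

We compare $m_j(t)$ and $M(t)$ with
$$
u_j(t):=\varphi\big(X(t)+\xi_j(t),X(t),\rho(t)\big),\qquad U(t):=\Phi\big(X(t),\rho(t)\big).
$$
Given $X$, the $u_j(t)$ are i.i.d.\ with values in $[-1,1]$, and their mean is $U(t)$ by \eqref{eqn:fixed}.

Fix $\vartheta\in(0,\frac12)$, and set $L:=N^\vartheta$, $\delta:=L/\sqrt N$ and $\kappa:=2(1-\beta)$. Let $\omega(t)$ be the oscillation of $X$ on $[(t-L)^+,t]$. The positive constants $C,c$ may change from line to line, but do not depend on $N$, on time, or on the path of $X$.

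\begin{prop}[Tracking the equilibrium]
\label{tracking}
Conditionally on the path of $X$, with probability at least $1-CN^4e^{-cL}$, we have for all $t\le N^3$
\begin{equation}
\label{eqn:tracking}
\|m(t)-u(t)\|+|M(t)-U(t)|\le C\Big(e^{-\kappa t}\|m(0)-u(0)\|+\delta+\omega(t)\Big).
\end{equation}
\end{prop}
\begin{proof}
Apply Lemma \ref{noise} to each coordinate. Then $m=v+\zeta$, where
\begin{equation}
\label{eqn:ode}
\dot v=2\big(F(x+\zeta+v)-v\big),\qquad v(0)=m(0).
\end{equation}
For each $j$ and each integer $0\le n\le N^3$, consider the following events:
\begin{itemize}
\item[(a)] $|\zeta_j|\le\delta$ on $[n,n+1]$;
\item[(b)] $|\av{\xi(n)}|\le\delta$ and $|\av{u(n)}-U(n)|\le\delta$;
\item[(c)] the oscillation of $\xi_j$ on $[(n-L)^+,n+1]$ is at most $\delta$.
\end{itemize}
Given $X$, each fails with probability at most $Ce^{-cL}$. For (a) this follows from Lemma \ref{noise}, since $N\delta^2=L^2$. For (b), use the Gaussian tail bound and Hoeffding's inequality: an average of $N$ independent variables in $[-1,1]$ deviates from its mean by more than $\delta$ with probability at most $2e^{-N\delta^2/2}$. For (c), put $p:=(n-L)^+$ and solve the equation for $\xi_j$. On $[p,n+1]$ this gives
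$$
|\xi_j(s)-\xi_j(p)|\le\frac{\alpha(L+1)}{N}|\xi_j(p)|+\frac{\sigma}{\sqrt N}\Big|\int_p^se^{\alpha(r-p)/N}\,dB_j(r)\Big|.
$$
The first term is the modulus of a centered Gaussian variable of variance $O(L/N)$. The second is the modulus of a Brownian motion run for a time $O(L/N)$. Since $\delta^2N/L=L$, the Gaussian tail bound and the reflection principle give the claim. By a union bound, we may assume from now on that all these events occur.

Fix $t\le N^3$, and put $n:=\lfloor t\rfloor$, $s_0:=(t-L)^+$ and $\eta:=\delta+\omega(t)$. Then $n\in[s_0,t]$. For $s\in[s_0,t]$ we have $|\rho(s)-\rho(n)|\le|\rho^2(s)-\rho^2(n)|^{1/2}\le C\sqrt{L/N}\le C\delta$. Together with (a)--(c), this gives
\begin{equation}
\label{eqn:slow}
\|u(s)-u(n)\|+|U(s)-U(n)|+\big\|x(s)+\zeta(s)-X(n)-\xi(n)\big\|\le C\eta .
\end{equation}
By \eqref{eqn:fixed}, at time $n$,
$$
u_j=\tanh\big(\beta_1(X+\xi_j+u_j)+\beta_2(X+U)\big).
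$$
By (b), this differs from $F_j(X+\xi+u)$ by at most $2\delta$. Thus $u(n)$ is almost an equilibrium of \eqref{eqn:ode} throughout $[s_0,t]$. Precisely, with $w:=v-u(n)$, the bounds \eqref{eqn:lip} and \eqref{eqn:slow} give
$$
\|\dot w+2w\|=2\big\|F(x+\zeta+v)-u(n)\big\|\le2\beta\|w\|+C\eta\qquad\text{on }[s_0,t].
$$
Gronwall's lemma, applied to $e^{2s}\|w(s)\|$, yields
$$
\|w(t)\|\le e^{-\kappa(t-s_0)}\|w(s_0)\|+C\eta .
$$
If $t\ge L$, the first term is at most $2e^{-\kappa L}\le C\delta$. If $t<L$, then $s_0=0$, and by \eqref{eqn:slow} it is at most $e^{-\kappa t}\|m(0)-u(0)\|+C\eta$. Finally $m(t)-u(n)=w(t)+\zeta(t)$, so (a) and \eqref{eqn:slow} give the bound on $\|m(t)-u(t)\|$. Averaging over $j$ and using (b) gives the bound on $|M(t)-U(t)|$.
\end{proof}

\subsection{Dynamics at times of order $N^2$ and $N$}
We always have $\|m(0)-u(0)\|\le2$. For prepared data, the identity $g(\beta_1x)=\varphi(x,0,\rho_0)$ and the Lipschitz property of $\varphi$ give
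\begin{equation}
\label{eqn:prepared}
\|m(0)-u(0)\|\le\frac2N+C\big(|X(0)|+|\av{\xi(0)}|\big),
\end{equation}
which tends to $0$ in probability.

\begin{proof}[Proof of Theorem \ref{thm_N2}]
The process $X(N^2\,\cdot)-X(0)$ has the law of $\sigma W$, and $X(0)\to0$ in probability. So $\sup_{t\le T}\omega(N^2t)$ is distributed as the modulus of continuity of $\sigma W$ on $[0,T]$ at scale $L/N^2$, and tends to $0$ in probability. Also $\rho(N^2t)\to\rho_\infty$ and $e^{-\kappa N^2t}\to0$, uniformly for $t\geq t_0$. Thus \eqref{eqn:tracking} proves (i). If $\rho_0=\rho_\infty$ and the data are prepared, then $\rho\equiv\rho_\infty$, and \eqref{eqn:prepared} allows $t_0=0$.

For (ii) and (iii), let $\tau:=N^2t>0$. The event $A_N$ depends only on $X$. Hence, under $\PP(\,\cdot\,|A_N)$, Proposition \ref{tracking} still holds and the law of $\xi$ is unchanged. We check that $\omega(\tau)\to0$ under this measure too. For $s\le\tau$, write
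$$
X(s)=q(s)X(\tau)+Y(s),\qquad q(s):=\frac{\Var X(s)}{\Var X(\tau)} .
$$
The Gaussian process $Y$ is uncorrelated with $X(\tau)$, hence independent of it. On $[\tau-L,\tau]$ the function $q$ varies by at most $L/\tau$. So the oscillation $\omega'$ of $Y$ on this interval satisfies
$$
|\omega(\tau)-\omega'|\le|X(\tau)|\,L/\tau .
$$
It follows that $\omega'\to0$ in probability under $\PP$, and then, by independence, under $\PP(\,\cdot\,|A_N)$. On $A_N$ we have $X(\tau)\to a$, so $\omega(\tau)\to0$ under $\PP(\,\cdot\,|A_N)$ as well.

Now \eqref{eqn:tracking} shows that, in conditional probability,
$$
M(\tau)\to\Phi(a),\qquad \max_j\big|m_j(\tau)-\varphi\big(a+\xi_j(\tau),a\big)\big|\to0 .
$$
The $\xi_j(\tau)$ are i.i.d.\ $\mathcal N(0,\rho^2(\tau))$ and $\rho(\tau)\to\rho_\infty$, so (ii) and (iii) follow. In the case $t=a=0$, with prepared data and $\rho_0=\rho_\infty$, the same conclusion holds because $\omega(0)=0$ and the right side of \eqref{eqn:prepared} tends to $0$ given $A_N$.
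\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_N}]
We have $\sup_{s\le NT}|X(s)|\to0$ in probability, and therefore $\sup_{s\le NT}\omega(s)\to0$. Moreover $|u_j-g(\beta_1\xi_j)|\le C|X|$. By \eqref{eqn:tracking} and \eqref{eqn:prepared},
$$
\sup_{t\le T}\,\max_j\big|m_j(Nt)-g\big(\beta_1\xi_j(Nt)\big)\big|\to0\quad\text{in probability.}
$$
The processes $\xi_j(N\,\cdot)$ are independent solutions of the equation for $\tilde x$, and their initial values tend to $0$.
\end{proof}

\end{document}
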